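\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\claim}[2]{\begin{equation}\mbox{\parbox{0.9\linewidth}{{\em #2}}}\label{#1}\end{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\begin{document}
\title{Three-coloring graphs with distant anomalies on orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak, Kr\'al' and Thomas proved that a planar graph is $3$-colorable if its triangles are sufficiently far apart. We extend their theorem to all orientable surfaces, with a distance that does not depend on the surface. There are absolute constants $c$ and $d$ such that a graph embedded in the orientable surface of genus $g$ with edge-width at least $c\log^2(g+1)$ is $3$-colorable whenever its triangles are pairwise at distance at least $d$. This follows from a theorem in which the genus plays no role: the same conclusion holds for graphs drawn with short edges in any orientable flat or hyperbolic surface whose injectivity radius is bounded from below. We also allow other distant anomalies, such as precolored vertices.
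\end{abstract}

\section{Introduction}

We study $3$-colorings of embedded graphs whose triangles are far from one another. Graphs are finite and simple, and surfaces are closed and connected, unless we say otherwise. Colorings are proper and logarithms are natural. Gr\"otzsch~\cite{gro} proved that planar graphs without triangles are $3$-colorable, and Havel~\cite{havel} asked whether it is enough to keep the triangles apart. Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{dkt5} showed that it is.

\begin{theorem}\label{thm-planar}
For some absolute constant $d$, every planar graph whose triangles are pairwise at distance at least $d$ is $3$-colorable.
\end{theorem}

On other surfaces an additional assumption is needed. The customary one is large \emph{edge-width}, the length of a shortest non-contractible cycle. Hutchinson~\cite{hut} proved that for each orientable surface, graphs of sufficiently large edge-width with all faces of even length are $3$-colorable. Bang, Dvo\v{r}\'ak, Heath and Lidick\'y~\cite{bdhl} showed that edge-width of order $g\log g$ suffices for this, where $g$ is the genus. Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{dkt6} extended Hutchinson's theorem to all triangle-free graphs, without quantifying the dependence on $g$. On the torus, edge-width six is enough for triangle-free graphs~\cite{dp}.

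None of these results permits triangles. The theory of hyperbolic families~\cite{postle,pt} does permit distant triangles on surfaces, but only if the $4$-cycles are distant as well. This excludes the large quadrangulated regions that are the main difficulty in Theorem~\ref{thm-planar}. We show that Havel's question has a positive answer on every orientable surface, with no restriction on $4$-cycles and with one distance for all surfaces.

\begin{theorem}\label{thm-ew}
There exist absolute constants $c$ and $d$ with the following property. Let $G$ be a graph embedded in the orientable surface of genus $g$ with edge-width at least $c\log^2(g+1)$. If the triangles of $G$ are pairwise at distance at least $d$, then $G$ is $3$-colorable.
\end{theorem}

Orientability cannot be dropped, since non-bipartite quadrangulations of the projective plane are not $3$-colorable~\cite{youngs}. Edge-width of order $\log g$ is necessary, since there are $n$-vertex graphs of girth $\Omega(\log n)$ that are not $3$-colorable~\cite{erdos}, and they have genus at most $n^2$. We do not close the gap between $\log g$ and $\log^2 g$. Nor do we improve the distance in Theorem~\ref{thm-planar}, whose general form is an ingredient of our proof.

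The dependence on the genus disappears once edge-width is replaced by a geometric condition. A surface is \emph{flat} or \emph{hyperbolic} if it has a Riemannian metric of constant curvature $0$ or $-1$, respectively.

\begin{theorem}\label{thm-geom}
There exists an absolute constant $d$, and for every $\rho>0$ there exists $\eps>0$, with the following property. Let $X$ be an orientable flat or hyperbolic surface of injectivity radius at least $\rho$, and let $G$ be a graph drawn in $X$ so that each edge has diameter at most $\eps$. If the triangles of $G$ are pairwise at distance at least $d$ in $G$, then $G$ is $3$-colorable.
\end{theorem}

Theorem~\ref{thm-geom} applies to graphs of bounded edge-width and arbitrarily large genus, so it does not follow from any bound on edge-width in terms of genus. It implies Theorem~\ref{thm-ew} by the next result, which does not involve coloring.

\begin{theorem}\label{thm-draw}
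For every $\eps>0$ there exists $c$ with the following property. Let $G$ be a graph embedded in an orientable surface $\Sigma$ of genus $g\ge1$ with edge-width at least $c\log^2(g+1)$. Then some homeomorphism from $\Sigma$ to a flat or hyperbolic surface of injectivity radius at least $1/10$ maps each edge of $G$ to a geodesic of length at most $\eps$.
\end{theorem}

The planar theorem holds for other distant anomalies besides triangles~\cite{dkt5}, and so does ours. The general statement is Theorem~\ref{thm-main}, of which the following is a special case.

\begin{theorem}\label{thm-precol}
The constants in Theorems~\ref{thm-ew} and~\ref{thm-geom} can be chosen so that the following holds. Let $G$ be as in either theorem, on a surface of positive genus, and suppose that every $4$-cycle bounds a face. Let $S\subseteq V(G)$ be such that the vertices of $S$ and the triangles of $G$ are pairwise at distance at least $d$. Then every function $S\to\{1,2,3\}$ extends to a $3$-coloring of $G$.
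\end{theorem}

Section~\ref{sec-prev} collects the results that we quote. Theorem~\ref{thm-draw} is proved in Section~\ref{sec-draw}. In Section~\ref{sec-parity} we deal with parts of the surface that contain no odd faces, and in Section~\ref{sec-main} we prove the coloring theorems.

\subsubsection*{Proof outline}

For Theorem~\ref{thm-geom}, cut $X$ into squares, each much larger than the edges of $G$. Suppose that all odd faces and triangles lie near the corners of the squares. Then the part of $G$ near each corner can be cut off along a vertex or a $5$-cycle and colored by the planar theorem. What remains has isolated odd faces, and we color it by a flow argument.

We reach this situation by clearing the squares and the walls between them one at a time. A minimal counterexample has $O(g+t)$ odd faces~\cite{dkt4}, where $t$ is the number of triangles. If $t$ is large, then as in~\cite{dkt5} some triangle is surrounded by a wide annulus without odd faces, and it can be removed. Otherwise some cell contains a bounded number of odd faces and triangles, and we push them out of it by a homeomorphism of bounded distortion.

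The difficulty is to continue when few cells remain, because the bound $O(g+t)$ does not decrease. To overcome it, we draw a curve through each cleared cell and identify the vertices on it in a bounded number of groups. This leaves the edges short enough for the flow argument. It also separates the uncleared part from the rest by few vertices, so that the bound of~\cite{dkt4} can be applied to that part alone. The number of groups does not depend on how short the edges were initially, which is why the choice of constants is not circular.

\section{Previous results}\label{sec-prev}

We begin with terminology from~\cite{dkt5}. An \emph{anomaly} $T$ consists of a connected plane graph $H_T$, a set $B_T\subseteq V(H_T)$, and a set $\Phi_T$ of $3$-colorings of $H_T$. Each member of $\Phi_T$ is required to remain in $\Phi_T$ after some transposition of two colors.

Let $G$ be drawn in the plane or in an oriented surface. The anomaly $T$ \emph{appears} in $G$ if $H_T$ is an induced subgraph of $G$, drawn as prescribed within some disk, and no vertex of $B_T$ has a neighbor outside $H_T$. We then identify $T$ with this subgraph. A $3$-coloring of $G$ is \emph{compatible} with $T$ if its restriction belongs to $\Phi_T$. The anomaly is \emph{locally extendable} if every plane graph in which it appears, and whose triangles all lie in $H_T$, has a compatible $3$-coloring.

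A set $\TT$ of locally extendable anomalies appearing in $G$ is \emph{$(p,d,D)$-sparse} if
\begin{itemize}
\item its members have at most $p$ vertices and are pairwise at distance at least $d$,
\item every triangle of $G$ lies in one of them, and
\item every $4$-cycle at distance less than $D$ from some $T\in\TT$ lies in $T$ or bounds a face.
\end{itemize}
In a surface of positive genus, a cycle \emph{bounds a face} if it bounds an open disk that is a face. A face bounded in this way by a $4$-cycle is a \emph{$4$-face}. The following is a special case of~\cite[Theorem~5.1]{dkt5}.

\begin{theorem}\label{thm-dkt5}
For every $p$ there exists an integer $D=D(p)$ with the following property. Let $\TT$ be a $(p,D,D)$-sparse set of anomalies in a plane graph $G$. Let $C$ be null, or a facial cycle of length four or five at distance at least $D$ from each anomaly. Then every $3$-coloring of $C$ extends to a $3$-coloring of $G$ compatible with all members of $\TT$.
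\end{theorem}

We also need a result of Aksionov~\cite{aks}.

\begin{lemma}\label{lem-aks}
A plane graph with at most one triangle is $3$-colorable, and every $3$-coloring of a facial $4$-cycle in it extends to the whole graph.
\end{lemma}

In particular, a triangle with all its colorings allowed is a locally extendable anomaly, and so is a precolored vertex. The next statement is announced in the proof outline of~\cite{dkt5}; we derive it for completeness.

\begin{corollary}\label{cor-four}
There exists $d$ such that if the triangles of a plane graph $G$ are pairwise at distance at least $d$, then every $3$-coloring $\psi$ of a $4$-cycle $C\subseteq G$ extends to $G$.
\end{corollary}
\begin{proof}
Let $p=D(3)+7$ and $d=D(3)+D(p)+3$, and consider a smallest counterexample. The cycle $C$ is facial, since otherwise we could color its two sides separately. Every other $4$-cycle is facial too, since otherwise we could color first the side containing $C$ and then the other side.

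By Theorem~\ref{thm-dkt5}, some triangle $T$ is at distance less than $D(3)$ from $C$. Let $H$ be the subgraph induced by $C$, $T$ and a shortest path between them. Allow those colorings of $H$ that agree with $\psi$ on $C$ up to a permutation of colors. This anomaly is locally extendable, by Lemma~\ref{lem-aks} applied on both sides of $C$. Together with the other triangles it forms a $(p,D(p),D(p))$-sparse set. Theorem~\ref{thm-dkt5} with a null cycle, followed by a permutation of colors, now extends $\psi$.
\end{proof}

A graph $G$ is \emph{critical} with respect to a proper subgraph $Z$ if for every proper subgraph $G'\supseteq Z$, some $3$-coloring of $Z$ extends to $G'$ but not to $G$. The following is a special case of~\cite[Theorem~4.1]{dkt4}.

\begin{theorem}\label{thm-dkt4}
Let $G$ be embedded in an orientable surface of genus $g$ with $b$ boundary components. Suppose that each boundary component is a triangle of $G$ with at most one vertex of degree greater than two, that $G$ has no other triangles, and that every $4$-cycle is contractible. If $G$ is critical with respect to the union of these triangles, then the faces other than open disks of length at most four have total length $O(g+b)$.
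\end{theorem}

Each edge has two sides, and we call a side \emph{irregular} if the face on that side is not a $4$-face.

\begin{corollary}\label{cor-count}
There exists an absolute constant $\eta$ with the following property. Let $H$ be embedded in an orientable surface of genus $g\ge1$. Let $Z\subseteq V(H)$ contain all isolated vertices, all vertices of triangles, and all vertices of $4$-cycles that do not bound faces. Suppose that for every edge $e$ with an end outside $Z$, some $3$-coloring of $H-e$ agrees on $Z$ with no $3$-coloring of $H$. Then at most $\eta(g+|Z|)$ sides of edges are irregular.
\end{corollary}
\begin{proof}
Obtain $Z'$ from $Z$ by adding one neighbor of each non-isolated vertex of $Z$. Delete the edges with both ends in $Z'$; by Euler's formula there are $O(g+|Z|)$ of them. The resulting graph is triangle-free, and each of its $4$-cycles bounds a face of $H$.

Every $z\in Z'$ was isolated or has lost an edge, so it is incident with a face that is not a $4$-face. In this face draw a triangle through $z$ and two new vertices, and remove its interior from the surface. Unless no other edges remain, the graph is critical with respect to these triangles, and Theorem~\ref{thm-dkt4} applies. All degrees are at least two, so the faces not counted in that theorem are $4$-faces, and they are $4$-faces of $H$. The deleted edges contribute $O(g+|Z|)$ further sides.
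\end{proof}

Finally, we need two results on triangulations. A triangulation is \emph{$k$-irreducible} if it has edge-width at least $k$ and every edge contraction destroys this property. The following bound is due to Delecroix, Fontaine and de Mesmay~\cite[Theorem~1.1]{dfm}.

\begin{theorem}\label{thm-irred}
A $k$-irreducible triangulation of the orientable surface of genus $g\ge1$ has at most $966k^2g$ edges.
\end{theorem}

Colin de Verdi\`ere~\cite{cdv} extended Tutte's spring theorem to surfaces; see also~\cite[Theorem~1.6]{lwz}.

\begin{theorem}\label{thm-cdv}
Let $G$ be a simplicial triangulation of an orientable Riemannian surface $X$ of non-positive curvature. Let $f:G\to X$ be homotopic to the inclusion and map each edge to a geodesic parametrized by $[0,1]$. Suppose that for some positive edge weights, the weighted sum of the initial velocities of the edges leaving each vertex is zero. Then $f$ extends to a homeomorphism of $X$.
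\end{theorem}

\section{Drawings with short edges}\label{sec-draw}

We first find a spanning tree that short walks rarely need to leave. The proof uses the random ball growing of Bartal~\cite{bartal}. Partitions in which short paths meet few parts were studied by Filtser~\cite{filtser}.

\begin{lemma}\label{lem-tree}
Let $G$ be a connected embedded graph with $n\ge3$ vertices and edge-width at least $k\ge64\log n$. Then $G$ has a spanning tree $F$ such that every walk of length at most $k/4$ is homotopic, with fixed ends, to a walk that uses edges outside $F$ only $O(\log n)$ times.
\end{lemma}
\begin{proof}
Let $\lambda=16(\log n)/k$. While vertices remain, choose one of them, and choose a random integer $r\ge0$ with $\Pr(r\ge j)=(1-\lambda)^j$. Remove the ball of radius $r$ around the chosen vertex in the remaining graph. Call this ball a \emph{cluster} and fix a breadth-first spanning tree of it. With probability at least $1-1/n$, all radii are at most $k/8$.

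Fix a path $P$ of length at most $k/4$. Partition its vertices into $m\le16\log n+2$ subpaths, called \emph{gaps}, each with at most $1/(4\lambda)$ edges. Whenever a new cluster meets a gap, we perform a \emph{step}. Let $x$ and $y$ be the first and the last vertex of $P$ that belong both to a gap and to this cluster. Record the subpath of $P$ from $x$ to $y$, and delete its vertices from the gaps. Thus the gaps are always paths in the remaining graph.

A step increases the number of gaps by at most one, and decreases it if the cluster contains a whole gap. Once a growing ball reaches a gap, it goes on to contain that gap with probability at least $3/4$. Hence each step multiplies $3^{(\text{number of gaps})/2}$ by at most
$\frac34\cdot\frac1{\sqrt3}+\frac14\sqrt3=\frac{\sqrt3}2$
in conditional expectation. The probability of at least $j$ steps is therefore at most $3^{m/2}(\sqrt3/2)^j$, which is less than $n^{-3}$ for some $j=O(\log n)$.

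For each pair of vertices at distance at most $k/4$, choose a shortest path between them. With positive probability, all radii are at most $k/8$ and each chosen path has $O(\log n)$ steps. Fix such an outcome, and extend the trees of the clusters to a spanning tree $F$.

Closed walks of length at most $k/2$ are contractible, so it suffices to consider a chosen path $P$. Its maximal recorded subpaths partition $V(P)$, and each has both ends in one cluster. Replace each of them by the path with the same ends in the tree of that cluster. This path has length at most $k/4$, so the homotopy class does not change.
\end{proof}

\begin{lemma}\label{lem-polygon}
Consider a map with one vertex and one face on the orientable surface of genus $g\ge1$. The surface has a flat or hyperbolic metric of injectivity radius at least $1/10$ in which the face is a convex polygon of diameter $O(\log(g+1))$.
\end{lemma}
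\begin{proof}
For $g=1$, use the unit square. Otherwise use the regular hyperbolic $4g$-gon with angles $2\theta$, where $\theta=\pi/(4g)$. Its circumradius $r$ satisfies $\cosh r=\cot^2\theta$, which bounds the diameter.

The universal cover is tiled by right triangles $OMV$, where $O$ is the center of a polygon, $V$ is a corner, and $M$ is the midpoint of a side. The triangles incident with a fixed $O$, a fixed $V$, or a fixed $M$ form a convex region whose interior maps injectively to the surface. The altitude $h$ from $M$ satisfies $\sinh^2h=\cos2\theta$, so $h>1/2$.

Let $x$ lie in $OMV$, and consider the open ball of radius $1/10$ around $x$. If $x$ is at distance at least $1/10$ from the line $MV$, the ball lies in the region around $O$. If $x$ is at distance at least $1/10$ from the line $MO$, it lies in the region around $V$. Otherwise $x$ is within $1/5$ of $M$, and the ball lies in the region around $M$.
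\end{proof}

The next lemma turns a bound at large scale into a bound on single edges. In the flat case we use McShane's formula~\cite{mcshane}. The averaging in the hyperbolic case is in the spirit of the barycenter method~\cite{bcg}.

\begin{lemma}\label{lem-smooth}
Let $G$ be a simplicial triangulation of an orientable flat or hyperbolic surface $X$, and let $\widetilde G$ be its lift to the universal cover $\widetilde X$. Let $\Lambda,s>0$, and let $\varphi:V(\widetilde G)\to\widetilde X$ commute with the deck group $\Gamma$ and satisfy
$$\dist(\varphi(x),\varphi(y))\le\Lambda+s\,d_{\widetilde G}(x,y)\qquad\text{for all $x$ and $y$.}$$
Then some homeomorphism of $X$ maps each edge to a geodesic of length at most $4s$.
\end{lemma}
\begin{proof}
We first find a map $\varphi':V(\widetilde G)\to\widetilde X$ that commutes with $\Gamma$ and sends adjacent vertices to points at distance at most $3s$. If $X$ is flat, define the two coordinates of $\varphi'$ by
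$\varphi'_i(x)=\inf_y\bigl(\varphi_i(y)+s\,d_{\widetilde G}(x,y)\bigr)$.
They are finite and change by at most $s$ along an edge.

If $X$ is hyperbolic, view $\widetilde X$ as the hyperboloid in Minkowski space. Fix a vertex $x_0$, let $o=\varphi(x_0)$, and put
$$V(x)=\sum_{\gamma\in\Gamma}e^{-3s\,d_{\widetilde G}(x,\gamma x_0)}\,\gamma o .$$
If $\dist(o,\gamma o)=r$, then the vector $\gamma o$ has Euclidean norm $O(e^r)$ and its coefficient is $O(e^{-3r})$. There are $O(e^r)$ elements with $\dist(o,\gamma o)\le r$, so the series converges. (Here the implied constants may depend on $G$, $X$, $\Lambda$ and $x$.) Let $\varphi'(x)$ be the point of the hyperboloid on the ray through $V(x)$. This map commutes with $\Gamma$.

Let $x$ and $y$ be adjacent. For every null vector $\xi\ne0$, the numbers $\langle\gamma o,\xi\rangle$ all have the same sign, and so
$$e^{-3s}\le\langle V(x),\xi\rangle/\langle V(y),\xi\rangle\le e^{3s}.$$
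Let $\ell=\dist(\varphi'(x),\varphi'(y))$. Taking for $\xi$ the two ends of a geodesic through these points gives two ratios whose quotient is $e^{2\ell}$. Hence $\ell\le3s$.

In both cases, extending $\varphi'$ geodesically gives a map $G\to X$ that is homotopic to the inclusion and has edge lengths at most $3s$. Among all geodesic maps in this homotopy class, choose one that minimizes $\sum_e\exp(q\ell_e^2)$, where $\ell_e$ is the length of the edge $e$. It exists by compactness, and for large $q$ all its edges have length at most $4s$. Varying the position of a vertex shows that it satisfies the hypothesis of Theorem~\ref{thm-cdv} with the weights $\exp(q\ell_e^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-draw}]
Let $k=\lceil c\log^2(g+1)\rceil$, where $c$ is large. Extend $G$ to a triangulation of $\Sigma$ and subdivide each new edge $k$ times. In each face, say of length $\ell$, insert $\ell$ concentric triangulated rings of length $\ell$ and a central vertex. A path across such a face is no shorter than a path along its boundary. We obtain a simplicial triangulation $G_1\supseteq G$ of edge-width at least $k$.

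Contract edges of $G_1$ to obtain a $k$-irreducible triangulation $G_2$, with $n$ vertices. By Theorem~\ref{thm-irred}, $\log n=O(\log c+\log(g+1))$, so Lemma~\ref{lem-tree} applies to $G_2$. Contract the tree it provides, and choose $2g$ of the resulting loops that form a map with one face. Let $X$ be the surface given for this map by Lemma~\ref{lem-polygon}. Each of the loops, chosen or not, lies in the polygon, and so it is homotopic to a curve of length $O(\log(g+1))$.

The composition of the contractions is homotopic to a homeomorphism, by which we identify $\Sigma$ with $X$. It lifts to an equivariant map $\varphi:V(\widetilde G_1)\to\widetilde X$. This map sends vertices at distance at most $k/4$ to points at distance at most $\Lambda=O(\log n\cdot\log(g+1))$. Hence Lemma~\ref{lem-smooth} applies with $s=5\Lambda/k=O((\log c)/c)$, and $4s\le\eps$ if $c$ is large enough.
\end{proof}

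For coloring, it is convenient to work with squares. Take a simplicial triangulation of maximum degree at most $20$ of an orientable surface of positive genus. Cut each triangle into three quadrilaterals by joining its center to the midpoints of its edges. Give each quadrilateral the $\ell^\infty$ metric of $[-1,1]^2$, and the surface the resulting path metric. We call the result a \emph{square surface}, and its cells \emph{nodes}, \emph{walls} and \emph{squares}. A subset of diameter $r\le1/10$ lies in a disk of diameter at most $4r$.

\begin{lemma}\label{lem-square}
For every $\rho>0$ there exists $\lambda$ such that every orientable flat or hyperbolic surface of injectivity radius at least $\rho$ has a $\lambda$-Lipschitz homeomorphism to a square surface.
\end{lemma}
\begin{proof}
Let $r=\min(\rho,1/10)/10$. Take the Delaunay decomposition of a maximal $r$-separated set, and triangulate its cells by diagonals. The triangles have edge lengths between $r$ and $2r$ and circumradius at most $r$. So their angles exceed $\pi/10$, and the triangulation is simplicial with maximum degree at most $20$. Their shapes form a compact family, so they can be mapped to their three squares with a uniform Lipschitz constant, proportionally to arc length on each edge.
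\end{proof}

\section{Colorings of graphs with isolated odd faces}\label{sec-parity}

Throughout, curves and drawings are assumed to be in general position. A \emph{parity system} for an embedded graph $G$ is a finite collection $\omega$ of arcs and closed curves that avoids the vertices and crosses each edge an odd number of times. One always exists: draw a short arc across each edge. We regard $\omega$ as a chain modulo $2$ and call the points of its boundary \emph{marks}. They lie in faces of $G$.

A curve is \emph{even} or \emph{odd} according to the number of times it crosses $\omega$. Thus a walk has the parity of its length, and parity is invariant under homotopies that avoid the marks. A $4$-face contains an even number of marks. Two marks in one face can be \emph{cancelled} by adding to $\omega$ an arc that joins them within the face. If an even arc joins two vertices and is otherwise disjoint from $G$, then we can identify its ends by contracting it, and $\omega$ remains a parity system.

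\begin{lemma}\label{lem-noose}
Let $A$ be an open set without marks, and let $\alpha$ be a curve in $A$ that avoids the vertices and crosses only edges contained in $A$. In each of the following cases there is a curve $\alpha'$ as described that lies arbitrarily close to the union of $\alpha$ and these edges, and meets $G$ only in ends of these edges.
\begin{itemize}
\item[(a)] If $A$ is a disk and $\alpha$ is an arc, then $\alpha'$ is an arc with the same ends, and all its subarcs between vertices are even. It follows $\alpha$ in order, apart from detours along the crossed edges.
\item[(b)] If $A$ is an annulus and $\alpha$ is closed and non-contractible in $A$, then $\alpha'$ is a simple closed curve, non-contractible in $A$. At most one of the arcs into which the vertices divide it is odd.
\end{itemize}
\end{lemma}
\begin{proof}
Follow $\alpha$ from a starting point off $G$. Consider a crossing with an edge $e$. As $e$ is odd, exactly one end $x$ of $e$ has the property that following $\alpha$ to the crossing and then $e$ to $x$ gives an even curve. Replace the crossing by a detour that runs along $e$, passes through $x$, and returns on the other side of $e$. Now every initial segment that ends in a vertex is even.

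Follow the new curve and erase each loop that is contractible in $A$ as soon as it closes. Such loops are even, so the property is preserved. This proves (a). In case (b), take the first loop that is not contractible in $A$.
\end{proof}

The next lemma removes everything enclosed by an annulus without marks. It plays the role of the caps and joints of~\cite{dkt5}.

\begin{lemma}\label{lem-pinch}
Let $G$ be drawn in an orientable surface of positive genus, with a parity system $\omega$ and a $(p,D,D)$-sparse set $\TT$, where $D=D(p)$. Let $\Delta$ be a closed disk, and let $A\subset\Delta$ be a closed annulus that contains $\partial\Delta$, contains no mark, and meets no anomaly. Let $\beta$ be a closed curve in the interior of $A$ that is non-contractible in $A$, and let $W$ be the set of ends of the edges it crosses. Suppose that
\begin{itemize}
\item every edge with an end at distance at most five from $W$ lies in the interior of $A$, and
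\item every anomaly is at distance at least $D+10$ from $W$.
\end{itemize}
Let $\TT'$ be the set of anomalies outside $\Delta$. By adding paths between vertices of $W$, identifying vertices of $W$, and deleting vertices and edges, all in the interior of $\Delta$, we can obtain a simple graph $G'$ such that
\begin{itemize}
\item[(a)] $\TT'$ is $(p,D,D)$-sparse in $G'$,
\item[(b)] $G'$ has a parity system that agrees with $\omega$ outside $\Delta$, has no new marks, and has at most one mark in $\Delta$, and
\item[(c)] every $3$-coloring of $G'$ compatible with $\TT'$ agrees outside $\Delta$ with a $3$-coloring of $G$ compatible with $\TT$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\beta'$ be obtained from $\beta$ by Lemma~\ref{lem-noose}(b). We will modify $G$ along $\beta'$ without creating loops or triangles, suppressing parallel edges at the end. Since $W$ is far from the anomalies, $\TT$ remains $(p,D,D)$-sparse, and a coloring of the modified graph gives one of $G$.

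Suppose first that $\beta'$ is even or contains no vertex. If it contains vertices, then all its arcs are even, and we identify these vertices to one vertex $z$. A cycle of length at most three through $z$ lies in $A$, where all closed curves are even. So no loop or triangle arises. Let $G'$ be obtained by deleting everything strictly inside $\beta'$. Any color of $z$ extends compatibly to the deleted part: attach a new facial $4$-cycle to that part at $z$ and apply Theorem~\ref{thm-dkt5}. If there is no vertex $z$, apply the theorem with a null cycle.

Otherwise, exactly one arc of $\beta'$ is odd. Draw a new path of length seven along it, and one of length six along each other arc. Adding small circles around some new vertices to $\omega$ makes each new edge odd. Now shorten these paths, one at a time and by two edges at a time, until the odd path has length one and the others are contracted.

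Consider the length of a shortest odd cycle meeting $\beta'$. It is at least five at the start, it decreases by at most two in each step, and it is one at the end. Stop when it equals five, and let $C$ be such a $5$-cycle. No loop or triangle has arisen. The cycle $C$ lies in $A$ and is odd, so it is non-contractible in $A$. Let $G'$ be obtained by deleting everything strictly inside $C$. As $C$ is at distance at least $D$ from the anomalies, Theorem~\ref{thm-dkt5} extends each of its colorings to the deleted part.

In both cases the anomalies in $\Delta$ have been deleted, and (a) and (c) follow. All marks in $\Delta$ now lie in one face, and cancelling them in pairs within $\Delta$ gives (b).
\end{proof}

From now on, let $\delta=10^{-4}$. The last lemma of this section uses the classical correspondence between colorings and balanced orientations~\cite{minty}, which also underlies~\cite{bdhl,dkt6}. It is the step that needs orientability.

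\begin{lemma}\label{lem-flow}
Let $H$ be a loopless graph, possibly with parallel edges, drawn in a square surface $X$ with a parity system $\omega$. Suppose that each mark is within $0.1$ of a node, with at most one near each node. Suppose also that each edge lies in an open ball of radius $0.3$ around a node or has diameter at most $7\delta$. Then $H$ is $3$-colorable.
\end{lemma}
\begin{proof}
By a homeomorphism supported within $0.2$ of the nodes, we may assume that the marks are nodes and that no node lies on $H$. Choose a set $\omega_0$ of walls such that $\omega+\omega_0$ is a null-homologous cycle modulo $2$. Decompose $\omega_0$ into paths and cycles and orient it, so that indegree and outdegree differ by at most one at each node. For a directed curve $C$, let $w(C)$ be its algebraic crossing number with $\omega_0$. For every cycle $C$ of $H$ we have $w(C)\equiv|C|\pmod2$. We claim that
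\begin{equation}\label{eq-cut}
3|w(C)|\le|C|.
\end{equation}

If $C$ lies within $0.4$ of a node, then it winds around that node at most once, so $|w(C)|\le1$. If $|w(C)|=1$, then $C$ is odd and $|C|\ge3$.

Otherwise, call a maximal subarc of $C$ within $0.4$ of a node a \emph{dive} if it enters the open ball of radius $0.3$. A dive contains at least $0.1/(7\delta)-2\ge100$ whole edges, so the number $j$ of dives is at most $|C|/100$. A dive is a simple arc with both ends on the circle of radius $0.4$. It can therefore be replaced by an arc of this circle without changing $w(C)$. The resulting closed curve avoids the open balls of radius $0.3$. It consists of $j$ circular arcs and at most $|C|+j$ pieces of diameter at most $7\delta$.

Outside these balls, the strips of points within $1/4$ of the walls are pairwise at distance at least $0.05$. In the strip of each wall of $\omega_0$ take the form $2\,dy$, where $y$ is the signed distance from the wall, and elsewhere take zero. The integral of this form along our closed curve is $w(C)$. Each circular arc contributes at most $20$ in absolute value, and each other piece at most $14\delta$. Hence $|w(C)|\le20j+14\delta(|C|+j)<|C|/3$, proving (\ref{eq-cut}).

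Since $w(C)\equiv|C|$ for all cycles, there is $s:V(H)\to\{0,1\}$ such that $w'(uv)=w(uv)+s(v)-s(u)$ is odd for every directed edge $uv$. Give $uv$ the even length $1-3w'(uv)$. By (\ref{eq-cut}), no closed walk has negative length. So there is an even-valued function $h$ with $h(v)-h(u)\le1-3w'(uv)$ for all directed edges. Applying this in both directions shows that the odd number $h(v)-h(u)+3w'(uv)$ is $\pm1$. Thus $h\bmod3$ is a $3$-coloring.
\end{proof}

\section{$3$-coloring with distant anomalies on surfaces}\label{sec-main}

We can now prove the general result. The way we push obstacles out of cells is borrowed from the deformation theorem of Federer and Fleming~\cite{ff}.

\begin{theorem}\label{thm-main}
For every integer $p\ge1$ there exist $d$ and $\eps>0$ with the following property. Let $G$ be a graph drawn in a square surface $X$ so that each edge has diameter at most $\eps$, and let $\TT$ be a $(p,d,D(p))$-sparse set of anomalies in $G$. Then $G$ has a $3$-coloring compatible with all members of $\TT$.
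\end{theorem}
\begin{proof}
Let $D=D(p)$. Claim (\ref{cl-count}) below provides positive integers $a$ and $b$ that depend only on $p$, $\delta$ and $\eta$. Put
$$c_0=D+10,\qquad L=2c_0(a+2),\qquad d=4L,\qquad m=10(a+1)b.$$
Let $K\ge1$ be the Lipschitz constant, depending only on $m$, of the homeomorphism constructed at the end of the proof. Finally, put
$$\eps_2=\min\Bigl(\frac{\delta}{100},\frac1{100(d+p)}\Bigr),\qquad \eps_1=\frac{\eps_2}{K^5},\qquad \eps=\frac{\eps_1}{10(L+p)}.$$

Let $Y$ be a subcomplex of $X$ that contains all nodes. A wall or square not in $Y$ is \emph{cleared}; both squares at a cleared wall are cleared. The \emph{dual segment} of a wall joins the centers of its two squares. Let $Y^*$ consist of the centers of the cleared squares and the dual segments of the cleared walls, and let $Y^*_\theta$ be the set of points within distance $\theta$ of $Y^*$.

A \emph{state} consists of such a subcomplex $Y$, a homeomorphism $\Psi$ of $X$, a graph $G$ drawn in $X$ with a parity system $\omega$ and a $(p,d,D)$-sparse set $\TT$, a vertex of each anomaly called its \emph{root}, and a \emph{fence} with \emph{links}, subject to the following conditions.
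\begin{itemize}
\item[(S1)] $\Psi$ is a composition of $K$-Lipschitz homeomorphisms, one for each cleared cell. Each maps every square to itself and moves only points of the squares containing its cell. For every edge $e$, the set $\Psi^{-1}(e)$ has diameter at most $\eps_1$, and at most $\eps$ if an end of $e$ is at distance at most $L$ in $G$ from an anomaly.
\item[(S2)] No mark and no root lies in $Y^*_{0.9}$.
\item[(S3)] The fence has a \emph{loop} for each cleared square and an \emph{arc} for each cleared wall. The loop is a simple closed curve around the center of the square, within $\delta/10$ of the boundary of the ball of radius $\delta$. The arc lies within $\delta/10$ of the dual segment, joins the two loops, and is otherwise outside them. The fence meets $G$ only in vertices.
\item[(S4)] The links are disjoint subarcs of the fence, possibly single points, that end in vertices and together contain all vertices on the fence. Each has diameter at most $3\delta$, and its subarcs between vertices are even. Each loop or arc contains at most $3/\delta$ links, and each link lies in one loop or arc.
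\item[(S5)] No $3$-coloring of $G$ is compatible with $\TT$ and constant on each link.
\end{itemize}

A counterexample to the theorem gives a state with $Y=X$. Let $u$ be the number of walls and squares in $Y$. Choose a state that minimizes $u$, then $|\TT|$, then $|V(G)|+|E(G)|$, and then the number of marks. Deleting anomalies, or vertices and edges outside the anomalies, and trimming the links accordingly, preserves all conditions except possibly (S5).

Each square is affected by at most five factors of $\Psi$. So $\Psi$ is $K^5$-Lipschitz, and every edge has diameter at most $\eps_2$. By (S2), the anomalies avoid $Y^*_{0.8}$ and are at distance at least $d$ in $G$ from the vertices on the fence.

Let $H$ be obtained from $G$ by contracting each link to a \emph{link vertex}, changing the drawing only in thin neighborhoods of the links. Its edges have diameter at most $7\delta$. A cycle of length at most three through a link vertex lies in a disk without marks, so it is even. Hence $H$ has no loops and no new triangles, and $\TT$ is $(p,d,D)$-sparse in $H$.

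By (S5), $H$ has no compatible $3$-coloring. By minimality, $H-e$ has one for every edge $e$ outside the anomalies. In particular, $H$ is simple. Also by minimality, every isolated vertex of $H$ is an anomaly, and each face contains at most one mark. Thus no $4$-face contains a mark.

\claim{cl-u}{We have $u\ge1$.}
\begin{subproof}
If $u=0$, then all marks and roots are within $0.1$ of the nodes. At each node in turn, apply Lemma~\ref{lem-pinch} to the ball of radius $0.3$, the annulus between radii $0.15$ and $0.3$, and the circle of radius $0.2$. Its hypotheses hold by the choice of $\eps_2$, and the balls avoid the fence. No anomalies remain, and at most one mark remains near each node. After the links are contracted, the graph is $3$-colorable by Lemma~\ref{lem-flow}. By Lemma~\ref{lem-pinch}(c), this contradicts (S5).
\end{subproof}

\claim{cl-four}{Every $4$-cycle $C$ of $H$ that does not lie in an anomaly bounds a face.}
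\begin{subproof}
By sparseness, we may assume that $C$ is at distance at least $D$ from all anomalies. It has small diameter, so it bounds a disk. By Theorem~\ref{thm-dkt5}, every $3$-coloring of $C$ extends compatibly into this disk. Deleting everything inside the disk therefore gives a state, and by minimality nothing is deleted.
\end{subproof}

Let $U$ be the set of ends of the walls in $Y$, so that $|U|\le2u$. Let $M$ be the union of the closed balls of radius $1$ around the nodes of $U$. Its boundary consists of the dual segments of the walls with exactly one end in $U$, and thus $\partial M\subseteq Y^*$. Let $t$ be the number of roots in $M$, and let $\mu$ be the number of marks in $M$.

\claim{cl-count}{We have $\mu+t\le at+bu$.}
\begin{subproof}
Let $M_0=M\setminus Y^*_{1/2}$. This set contains all marks in $M$ and all anomalies with roots in $M$. It has at most $|U|$ components, as each contains a node of $U$. View $H$ as a topological space and remove the link vertices. Let $H_0$ be the subgraph formed by the closures of the components that meet $M_0$.

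The set $\partial M$ is a cycle modulo $2$. Within its $2\delta$-neighborhood, it is homologous to a cycle contained in the fence. So every curve from $M_0$ to a point at distance more than $2\delta$ from $M$ meets the fence. Consequently, $H_0$ lies within $10\delta$ of $M$, and it is disjoint from the anomalies with roots outside $M$.

In particular, $H_0$ and the disks bounded by its $4$-cycles lie in the at most $40u$ squares incident with $U$. Take a regular neighborhood of their union, cap its boundary components, and add tubes between the caps as needed to make it connected and of positive genus. This gives an orientable surface $\Sigma_0$ of genus $O(u)$ in which $H_0$ is drawn.

Let $Z$ consist of the link vertices and the vertices of anomalies in $H_0$. By (S4), $|Z|\le pt+O(u/\delta)$. The rest of $H$ meets $H_0$ only in link vertices. Let $e$ be an edge of $H_0$ with an end outside $Z$. A compatible coloring of $H-e$ agrees on $Z$ with no coloring of $H_0$, since otherwise the two would combine to a compatible coloring of $H$. Together with (\ref{cl-four}), this shows that Corollary~\ref{cor-count} applies. So $H_0$ has at most $\eta pt+O(\eta u/\delta)$ irregular sides in $\Sigma_0$.

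Every $4$-face of $H_0$ in $\Sigma_0$ is a face of $H$. This follows from (\ref{cl-four}), unless its boundary lies in an anomaly, in which case the face lies in $M_0$ and the assertion is clear. Now let $f$ be a face of $H$ that contains a mark in $M$; it is not a $4$-face. If the boundary of $f$ meets an edge within $M_0$, then $f$ is incident with an irregular side of an edge of $H_0$. Otherwise $f$ contains a whole component of $M_0$, apart from isolated vertices. Distinct marks lie in distinct faces, and so $\mu\le\eta pt+O(\eta u/\delta)+2u$, as required.
\end{subproof}

\claim{cl-few}{We have $t<bu$.}
\begin{subproof}
Otherwise $t\ge1$ and $\mu+t\le(a+1)t$. Let $T$ be an anomaly with root in $M$. For $0\le r\le L$, let $N_{T,r}$ be a thin regular neighborhood of the subgraph of $G$ induced by the vertices at distance at most $r$ from $T$. Choose these neighborhoods nested. Since $d=4L$, those of distinct anomalies can be taken disjoint.

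By (S1), $\Psi^{-1}(N_{T,L})$ has diameter at most $(2L+p+1)\eps$. So we can fill the holes of $N_{T,r}$ to obtain a disk $\Delta_{T,r}$, whose preimage under $\Psi$ has diameter at most $\eps_1$. These disks lie in $M$ and avoid the fence. The boundary of $\Delta_{T,r}$ crosses only edges whose ends are at distances $r$ and $r+1$ from $T$.

For $r=0,2c_0,\ldots,L-2c_0$, consider the annulus between the boundaries of $\Delta_{T,r}$ and $\Delta_{T,r+2c_0}$. There are $(a+2)t$ such annuli in total. For distinct anomalies $T$ and $T'$, either $\Delta_{T,L}$ and $\Delta_{T',L}$ are disjoint, or one lies in a hole of the neighborhood defining the other. Hence any two annuli are nested or have disjoint interiors, and an annulus of $T$ that meets $T'$ contains $\Delta_{T',L}$.

Call an annulus \emph{bad} if it contains a mark or meets an anomaly. If a bad annulus contains some disk $\Delta_{T',L}$, then it is the smallest annulus containing any maximal such disk. Otherwise it is the smallest annulus containing some mark. So at most $t+\mu<(a+2)t$ annuli are bad.

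Take an annulus that is not bad, say the one for $T$ and $r$. Apply Lemma~\ref{lem-pinch} to it, with $\beta=\partial\Delta_{T,r+c_0}$; the hypotheses hold because $c_0=D+10$. This removes $T$. The other anomalies are at distance at least $3L$ from $W$. So those that remain are still pairwise at distance at least $d$, and no new or changed edge comes within distance $L$ of them. All new or changed edges lie in $\Delta_{T,L}$, and thus (S1) holds. Conditions (S2)--(S5) hold by parts (b) and (c) of the lemma. We obtain a state with the same $u$ and fewer anomalies, a contradiction.
\end{subproof}

We finish the proof by clearing another cell. Call the marks and roots \emph{obstacles}. By (\ref{cl-count}) and (\ref{cl-few}), at most $(a+1)bu$ of them lie in $M$. A cell of $Y$ is \emph{free} if it is a square, or a wall both of whose squares are cleared. There are at least $u/5$ free cells. To each free cell $\sigma$ we assign coordinates, a \emph{zone}, and a piecewise linear function $\chi$ with values in $[0,1]$.
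\begin{itemize}
\item If $\sigma$ is a square, we identify it with $[-1,1]^2$. Its zone is its interior. The function $\chi$ is $1$ on $[-0.9,0.9]$ and $0$ outside $(-0.95,0.95)$.
\item If $\sigma$ is a wall, we identify its two squares with $[-1,1]\times[-1,3]$. Its zone is $[-0.95,0.95]\times[0.8,1.2]$. The function $\chi$ is $1$ on $[0.9,1.1]$ and $0$ outside $(0.8,1.2)$.
\end{itemize}
The zones lie in $M$, and no point is in more than two of them. So the zone of some free cell $\sigma$ contains at most $m$ obstacles. Let $Y'=Y-\sigma$.

Choose a closed interval $I\subset[-1/2,1/2]$ of length $1/(2m+2)$ that contains the first coordinate of none of these obstacles. Let $h$ be the increasing homeomorphism of $[-1,1]$ that is the identity outside $(-0.95,0.95)$, maps $I$ linearly onto $[-0.9,0.9]$, and is linear on the two remaining intervals. Define
$$\pi(x,y)=\bigl(x+\chi(y)(h(x)-x),\,y\bigr),$$
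and extend $\pi$ by the identity. This is a homeomorphism of $X$ that preserves each square and fixes the fence. Its Lipschitz constant is bounded in terms of $m$, and this bound is our $K$. Apply $\pi$ to $G$ and $\omega$, and replace $\Psi$ by $\pi\circ\Psi$. Then (S1) holds for $Y'$.

We check (S2). An obstacle of the zone with $\chi(y)=1$ now has $|x|>0.9$. If $\sigma$ is a square, this suffices, since $Y^*_{0.9}$ does not meet $\sigma$. If $\sigma$ is a wall, it suffices for the obstacles with $0.9<y<1.1$. Any other obstacle of the zone had $|x|>0.9$, because both squares are cleared. It stays on the same horizontal segment $\{x>0.9\}$ or $\{x<-0.9\}$ of its square. This segment is contained in $Y^*_{0.9}$ or disjoint from it, and clearing $\sigma$ does not change which. Thus (S2) holds for $Y'$.

It remains to extend the fence. All edges still have diameter at most $\eps_2\le\delta/100$. If $\sigma$ is a square, apply Lemma~\ref{lem-noose}(b) to the boundary of the ball of radius $\delta$ around its center. The resulting loop bounds a disk without marks, so all its arcs between vertices are even. One link covers these vertices.

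If $\sigma$ is a wall, apply Lemma~\ref{lem-noose}(a) to its dual segment, slightly perturbed. Keep the part of the resulting arc from its last point on the first loop to its next point on the second loop. Its interior is disjoint from the old fence. Cut it each time the dual segment has advanced by $\delta$. In each piece, the vertices not on the old fence span a link of diameter at most $\delta+4\eps_2$.

In both cases (S3) and (S4) hold, and adding links preserves (S5). We have obtained a state with smaller $u$, which is the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-ew}, \ref{thm-geom} and~\ref{thm-precol}]
Let $d$ be large enough for Theorem~\ref{thm-planar}, Corollary~\ref{cor-four}, and Theorem~\ref{thm-main} with $p=3$. The case $g=0$ of Theorem~\ref{thm-ew} is Theorem~\ref{thm-planar}. In all other cases, Theorem~\ref{thm-draw} and Lemma~\ref{lem-square} allow us to assume that $G$ is drawn in a square surface with edges as short as Theorem~\ref{thm-main} requires.

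For Theorem~\ref{thm-precol}, apply Theorem~\ref{thm-main} with the triangles and the precolored vertices as anomalies. For the other two theorems, suppose that $G$ is not $3$-colorable, and replace it by a minimal subgraph that is not $3$-colorable. Every $4$-cycle bounds a disk, and by Corollary~\ref{cor-four} and minimality this disk is a face. Theorem~\ref{thm-main}, with the triangles as anomalies, now gives a contradiction.
\end{proof}

\end{document}
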